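\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Big projective modules and polynomial growth]{Big projective modules\\ over algebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an algebra of finite Gelfand--Kirillov dimension over an infinite field. We assume no chain condition and no polynomial identity. We prove that a countably generated projective $R$-module is free of infinite rank if and only if every Sylvester rank function gives it infinite rank. More generally, the projective modules that have infinite rank along a trace ideal $I$ are classified by their reductions modulo $I$. For uncountable cardinals, Bass' theorem on uniformly big projective modules holds over $R$ in its original form.

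These results come from a comparison theorem. In the finitely generated case it gives a number $m$, depending only on the dimension of $R$, such that a projective module $Q$ is a direct summand of $P^m$ whenever $Q^n$ is a direct summand of $P^n$ for some $n$.
\end{abstract}

\maketitle

Bass \cite{Bass} showed that a countably generated projective module $P$ over a noetherian ring is free if there is no proper ideal $J$ for which $P/PJ$ is finitely generated. P\v r\'\i hoda \cite{fair} turned a relative form of this theorem into a method of classification. Let $I$ be the trace ideal of a countably generated projective module over a ring $R$. One says that $P$ is \emph{$I$-big} if it maps onto every countably generated projective module whose trace lies in $I$. For $I=R$ this means that $P$ is free of infinite rank.

An $I$-big module is determined by $P/PI$. Moreover, Herbera and P\v r\'\i hoda \cite{HP}, building on a construction of Whitehead \cite{Wh}, proved that over any ring all countably generated projective $R/I$-modules lift to $R$. So the theory needs a finiteness hypothesis at only one point: one has to be able to tell that a given module is $I$-big. The criteria we know for this rest on a noetherian condition on the ring or on its maximal spectrum \cite{Bass,Hi,fair,AHP}. The need for new methods over non-noetherian rings is pointed out in \cite{HP}.

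Two different things can go wrong with Bass' theorem. An infinite direct sum of smaller and smaller projective generators may have finite total rank; this is what happens in the example that closes \cite[\S5]{HP}. And if the ring has infinite dimension, characteristic classes may prevent a module of infinite rank from having any free summand, a phenomenon that goes back to Dixmier and Douady \cite{DD}. In this paper we show that, for algebras of finite Gelfand--Kirillov dimension over an infinite field, finite rank is the only obstruction. This class contains the finitely generated PI algebras, the enveloping algebras of finite dimensional Lie algebras and the group algebras of finitely generated nilpotent groups. It is closed under passing to arbitrary subalgebras and quotients.

For such algebras we characterize the $I$-big modules by the values of rank functions (Theorem~\ref{main}). Hence the modules of infinite rank along $I$ correspond bijectively to the countably generated projective $R/I$-modules (Corollary~\ref{bijection}). For $I=R$ we find that $P$ is free of infinite rank exactly when all Sylvester rank functions are infinite on $P$. In particular, if $P^n$ is free of infinite rank then so is $P$ (Corollary~\ref{free}). For uncountably generated modules the rank functions disappear from the statement (Corollary~\ref{uncountable}).

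The main work is the comparison theorem, Theorem~\ref{comparison}. One of its consequences is that if a finitely generated projective module $P$ has rank at least one everywhere, then $P^m$ has a nonzero free summand, where $m$ depends only on the dimension (Corollary~\ref{fg}). This is a multiplicative form of Serre's splitting theorem. Sharper forms are known for noetherian rings \cite{St} and for commutative rings \cite{He,CLQ}, where the proofs rely on prime ideals. The statement is modelled on the $m$-comparison property of $C^*$-algebras, which Robert \cite{Ro} derived from finite nuclear dimension and applied to stability. Naryshkin \cite{Na} derived comparison from polynomial growth for group actions, and Austad and B\"onicke \cite{AB} extended this to a class of \'etale groupoids. We are not aware of an earlier result of this kind for arbitrary algebras, where there are no orbits to count and no orthogonal complements.

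We work instead with finite dimensional quotients $B$ of a Rees algebra. A $B$-module behaves like a module over the original algebra, up to an error measured by the kernel of the Rees variable. We want a general element of $P$ to have a very small kernel on each $B$-module. Section~\ref{stest} shows that if the relative size of this kernel is at most $\delta$, then about $\delta^{-1}\log\dim B$ fixed elements do almost as well on all modules at once. In Section~\ref{ssquare} we pass a rational curve through these elements and replace $\delta$ by a constant times $\delta^2$. Iterating, we save a power of $\dim B$, and polynomial growth lets us remove the kernel in a bounded number of steps. Section~\ref{scomp} returns to the original algebra.

We do not know whether the results hold over finite fields. Nor do we know whether a finitely generated projective module of sufficiently large rank must itself have a nonzero free summand.

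\section{On rank functions and projective modules}

Throughout, $k$ is an infinite field and algebras are unital associative $k$-algebras. Projective modules are right modules. If an algebra $A$ is generated by a finite dimensional subspace $A_1$ containing $1$, we put $A_0=k$ and $A_s=(A_1)^s$. The Gelfand--Kirillov dimension $\GK R$ is the supremum of $\limsup_s \log\dim A_s/\log s$ over the finitely generated subalgebras $A$ of $R$. It does not increase on passing to quotients, and it is the same for $R$ and $M_r(R)$; see \cite{KL}.

We need the Sylvester rank functions of Malcolmson and Schofield \cite{Ma,Sch}, with infinite values allowed.

\begin{Def}
A \emph{rank function} on $R$ is a map $\rho$ from the finite rectangular matrices over $R$ to $[0,\infty]$ which vanishes on zero matrices and satisfies
\[
\rho(ab)\le\min\{\rho(a),\rho(b)\},\qquad
\rho\begin{pmatrix}a&x\\0&b\end{pmatrix}\ge\rho(a)+\rho(b),
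\]
with equality in the second formula if $x=0$. It is a \emph{Sylvester rank function} if $\rho(1)=1$.
\end{Def}

The axioms imply that $\rho(a+b)\le\rho(a)+\rho(b)$ and that passing to a submatrix does not increase the rank. So the elements of $R$ of finite rank form an ideal.

The rank functions form a closed subset of a product of copies of $[0,\infty]$, hence a compact space. Also, an ultralimit of rank functions defined on larger and larger finitely generated subalgebras is a rank function on $R$. We refer to both facts as \emph{compactness}.

For a right module $M$ put
\begin{align*}
\rho(M)&=\sup\{\rho(wu)\mid u\colon R^s\to M,\ w\colon M\to R^r,\ r,s\ge1\},\\
\rho_\infty(M)&=\inf\{\rho(M/M_0)\mid M_0\le M \text{ finitely generated}\}.
\end{align*}
Then $\rho(eR^n)=\rho(e)$ for an idempotent matrix $e$, and $\rho(M)$ does not increase on passing to a quotient. Both $\rho$ and $\rho_\infty$ are additive on finite direct sums.

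\begin{Lemma}\label{sylvester}
Let $R\ne0$ be an algebra with $\GK R<\infty$.
\begin{itemize}
\item[(i)] $R$ has a Sylvester rank function.
\item[(ii)] Let $P$ be projective. If $\rho(P)=\infty$ for every Sylvester rank function $\rho$, then $\rho_\infty(P)=\infty$ for every nonzero rank function $\rho$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i). This is the usual F\o lner construction. By compactness it suffices to treat a finitely generated algebra $A$. There is a sequence of integers $s$ along which $\dim A_{s+1}/\dim A_s\to1$. Since $A_{i+1}/A_i$ is a quotient of $A_1\otimes(A_i/A_{i-1})$, also $\dim A_{s+j}/\dim A_s\to1$ for every $j$. For a matrix $a$ with $r$ columns, take an ultralimit of $\dim(aA_s^{\oplus r})/\dim A_s$ along this sequence. This defines a Sylvester rank function.

(ii). Suppose that $\rho\neq0$ and $\rho(P/P_0)<\infty$ with $P_0$ finitely generated. A dual basis gives an endomorphism $e$ of $P$ that factors through some $R^n$ and is the identity on $P_0$. For any $u\colon R^s\to P$ and $w\colon P\to R^r$,
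\[
wu=weu+w(1-e)u\quad\text{and}\quad \rho(w(1-e)u)\le\rho(P/P_0).
\]
If $\rho(1)<\infty$, then $\rho/\rho(1)$ is a Sylvester rank function that is finite on $P$. Otherwise the elements of finite rank form a proper ideal $J$, which contains the entries of $w(1-e)u$. A Sylvester rank function on $R/J$ then gives $P$ rank at most $n$. Both cases contradict the hypothesis.
\end{proof}

The \emph{Rees algebra} of $A$ is $\widetilde A=\bigoplus_{s\ge0}A_st^s\subseteq A[t]$. The next lemma translates an inequality between ranks into one for finite dimensional $\widetilde A$-modules.

\begin{Lemma}\label{rees}
Let $a,c\in R$ satisfy $\rho(a)\ge2^{12}\rho(c)$ for every rank function $\rho$. For every sufficiently large finite dimensional subspace $A_1$ of $R$ containing $1,a,c$, there is an integer $C\ge1$ such that
\[
2^{11}\dim_K(ct^{C+1}V)\le\dim_K(atV)
\]
for all field extensions $K$ of $k$ and all finite dimensional left $\widetilde A\otimes K$-modules $V$.
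\end{Lemma}

\begin{proof}
By compactness, if $A_1$ is large enough, then the algebra $A$ it generates has no rank function with $\rho(c)\ge1$ and $\rho(a)\le2^{11}$. Suppose that no $C$ works. Then there are modules $V_i$, $i\ge1$, with $\dim(atV_i)<2^{11}\nu_i$, where $\nu_i=\dim(ct^{i+1}V_i)$.

For a matrix $b$ over $\widetilde A$ with $r$ columns, let $\sigma(b)$ be the limit of $\dim(bV_i^{\oplus r})/\nu_i$ along a fixed nonprincipal ultrafilter. Then $\sigma$ is a rank function on $\widetilde A$, with $\sigma(at)\le2^{11}$ and $\sigma(ct^j)\ge1$ for all $j\ge1$. For a matrix $b$ over $A$, the sequence $\sigma(bt^j)$ is defined for large $j$ and is nonincreasing. Its limit $\rho(b)$ defines a rank function on $A$ with $\rho(c)\ge1$ and $\rho(a)\le2^{11}$, a contradiction.
\end{proof}

\section{A small set of test elements}\label{stest}

In this section and the next, $B$ is a finite dimensional algebra, $t$ is a central element of $B$, and $a,c\in B$. We fix a positive integer $h$ with $2^h>\dim B$. Let $K=k(\lambda)$ be a rational function field; a subscript $K$ denotes extension of scalars. A \emph{module} is a finite dimensional left module over $B$ or over $B_K$, and dimensions are taken over $k$ or $K$ accordingly.

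Define the \emph{size} and the \emph{defect} of a module $V$ by
\[
|V|=\dim cV,\qquad \partial V=\dim\{v\in cV\mid tv=0\}.
\]
We assume that there is an integer $C\ge1$ such that
\begin{equation}\label{H}
2^{11}|t^CV|\le\dim aV\quad\text{for every module }V.
\end{equation}
For $y$ in $B$, or in $B_K$, put
\[
X(V)=\{v\in cV\mid cv=tv\},\qquad U_y(V)=\{v\in X(V)\mid ayv=0\}.
\]
These subspaces are stable under $t$ and are preserved by homomorphisms. We often use that if $v$ lies in a submodule $V'$ and $cv=tv$, then $tv\in X(V')$.

Let $\kappa_y(V)=\dim U_y(V)$. For a $B$-module $V$ let $\kappa(V)=\min_{y\in B}\kappa_y(V)$. The minimum is attained on a nonempty Zariski open subset of $B$.

\begin{Lemma}\label{basic}
Let $V$ be a module and let $D\ge1$ be an integer.
\begin{itemize}
\item[(i)] If $Z$ is a subquotient of $V$, then $|Z|\le|V|$ and $\partial Z\le\partial V$.
\item[(ii)] If $U$ is a subspace of $cV$, then $\dim U\le\dim t^DU+D\,\partial V$.
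\item[(iii)] $|t^DV|+D\,\partial(t^DV)\le|V|$.
\item[(iv)] If $V$ has a filtration with factors $Z_1,\dots,Z_p$, then $\sum_j|Z_j|\le|V|$ and $\kappa_y(V)\le\sum_j\kappa_y(Z_j)+p\,\partial V$.
\end{itemize}
\end{Lemma}

\begin{proof}
The kernel and the cokernel of $t$ on a finite dimensional space have the same dimension. So this dimension does not increase on passing to $t$-stable subspaces or to their quotients. This gives (i), since $cZ$ is a subquotient of $cV$. Statement (ii) is clear. For (iii), note that $|t^iV|-|t^{i+1}V|=\partial(t^iV)$ is nonincreasing in $i$.

The first inequality in (iv) is the usual one for the rank of a block triangular operator. For the second, let $Z_j=V_j/V_{j-1}$ and let $U_j$ be the image of $U_y(V)\cap V_j$ in $Z_j$. Then $U_j$ is a subquotient of $cV$ and $tU_j\subseteq U_y(Z_j)$. Hence $\dim U_j\le\kappa_y(Z_j)+\partial V$. Now add over $j$.
\end{proof}

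The following property of a linear map of maximal rank goes back to Flanders \cite{Fl}. It holds equally over $B_K$.

\begin{Lemma}\label{flanders}
Let $Y$ be a subspace of a $B$-module, and choose $y\in B$ so that $\dim ayY$ is maximal. If $U=\{v\in Y\mid ayv=0\}$, then $aBU\subseteq ayY$.
\end{Lemma}

\begin{proof}
Let $ayv_1,\dots,ayv_s$ be a basis of $ayY$, with $v_i\in Y$. Suppose that $azv\notin ayY$ for some $z\in B$ and $v\in U$. For all but finitely many scalars $\varepsilon$, the vectors $a(y+\varepsilon z)v_i$ and $azv$ are independent. If also $\varepsilon\ne0$, they all lie in $a(y+\varepsilon z)Y$. This contradicts the choice of $y$.
\end{proof}

\begin{Def}
Let $\delta\le2^{-11}$ be an integral power of $2$, and let $D$ be an integer with $D\ge D_0:=2^{11}(C+1)$. We call $(\delta,D)$ a \emph{generic bound} if
\[
\kappa(V)\le\delta\,(|V|+D\,\partial V)\quad\text{for every $B$-module }V.
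\]
\end{Def}

\begin{Lemma}\label{start}
\begin{itemize}
\item[(i)] $(2^{-11},D_0)$ is a generic bound.
\item[(ii)] Let $(\delta,D)$ be a generic bound and let $W$ be a $B$-module. For all $y$ in a nonempty Zariski open subset of $B$,
\[
\dim\, t^{D+1}\{v\in W\mid cv=tv,\ ayv=0\}\le\delta|W|.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i). Apply Lemma~\ref{flanders} to $Y=X(V)$. By \eqref{H}, $2^{11}|t^CBU|\le\dim aBU\le|V|$. Since $t^{C+1}U\subseteq ct^CBU$, Lemma~\ref{basic}(ii) gives $\dim U\le2^{-11}|V|+(C+1)\partial V$.

(ii). The space in question lies in $U_y(t^DW)$, and $\kappa(t^DW)\le\delta|W|$ by Lemma~\ref{basic}(iii).
\end{proof}

In a generic bound the element $y$ depends on the module. To remove this dependence we use a closure operation, obtained in the standard way by maximizing a supermodular function; cf.\ \cite{Fu}.

\begin{Lemma}\label{closure}
Let $Y$ be a finite dimensional module over an algebra $S$, and let $U_1,\dots,U_\ell$ be subspaces of $Y$. Among the submodules $F$ that maximize
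\[
\psi(F)=\sum_{j=1}^{\ell}\dim(U_j\cap F)-\dim F
\]
there is a largest one, denoted by $\cl(U_1,\dots,U_\ell)$. It has the following properties.
\begin{itemize}
\item[(i)] $\dim\cl(U_1,\dots,U_\ell)\le\sum_j\dim U_j$.
\item[(ii)] If $f\colon Y\to Y'$ is a homomorphism and $f(U_j)\subseteq U_j'$ for all $j$, then $f$ maps $\cl(U_1,\dots,U_\ell)$ into $\cl(U_1',\dots,U_\ell')$.
\item[(iii)] If $F_0=0$ and $F_j=\cl(U_1,\dots,U_j)$, then
\[
\sum_{j=1}^\ell\dim U_j\le2\dim Y+\sum_{j=1}^\ell\dim(U_j\cap F_{j-1}).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
In the situation of (ii), let $F$ be any maximizer of $\psi$. Let $F'$ be a maximizer of the corresponding function $\psi'$ that has the largest possible dimension. Put $G=F\cap f^{-1}(F')$ and $G'=f(F)+F'$. Then $f$ induces an isomorphism $F/G\to G'/F'$ and injections
\[
(U_j\cap F)/(U_j\cap G)\longrightarrow(U_j'\cap G')/(U_j'\cap F').
\]
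So $\psi'(G')-\psi'(F')\ge\psi(F)-\psi(G)\ge0$, and therefore $G'=F'$. Taking for $f$ the identity shows that a largest maximizer exists, and the general case gives (ii). Statement (i) holds because $\psi(F)\ge\psi(0)=0$.

By (ii), $F_{j-1}=\cl(U_1,\dots,U_{j-1},0)\subseteq F_j$. Let $g_j$ be the maximum of the function attached to $U_1,\dots,U_j$, so that $g_0=0$. Evaluating at $F_j$ gives
\[
g_j-g_{j-1}\le\dim(U_j\cap F_j)\le\dim(U_j\cap F_{j-1})+\dim(F_j/F_{j-1}).
\]
Add over $j$ and use $g_\ell\ge\psi(Y)=\sum_j\dim U_j-\dim Y$ to get (iii).
\end{proof}

\begin{Prop}\label{test}
Let $(\delta,D)$ be a generic bound and put $\ell=h/(8\delta)$. There are $y_1,\dots,y_\ell\in B$ such that, for every $B$-module $V$,
\[
\min_j\kappa_{y_j}(V)\le16\delta|V|+h(D+1)\,\partial V.
\]
\end{Prop}

\begin{proof}
We take closures in $cV$, regarded as a module over the subalgebra $S=k+cB$. Given $y_1,\dots,y_\ell$, set $F_0^j(V)=cV$ for all $j$ and $F_i^0(V)=0$ for $i\ge1$. For $1\le i\le h$ and $1\le j\le\ell$, define recursively
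\[
U_i^j(V)=t^{D+1}\bigl(U_{y_j}(V)\cap F_{i-1}^{j-1}(V)\bigr),\qquad
F_i^j(V)=\cl\bigl(U_i^1(V),\dots,U_i^j(V)\bigr).
\]
Note that $F_i^j$ depends only on $y_1,\dots,y_j$. By Lemma~\ref{closure}(ii) and induction, it is preserved by homomorphisms of $B$-modules.

We choose the $y_j$ one after another, by looking only at the injective cogenerator $E=\operatorname{Hom}_k(B,k)$. Take $y_j$ so that the conclusion of Lemma~\ref{start}(ii) holds for each of the $h$ modules $BF_{i-1}^{j-1}(E)$. This is possible because $k$ is infinite. An $S$-submodule $F$ of $cE$ contains $cBF$, so $|BF|\le\dim F$. Therefore
\[
\dim U_i^j(E)\le\delta\dim F_{i-1}^{j-1}(E).
\]
Lemma~\ref{closure}(i) and induction on $i$ now give $\dim F_i^j(E)\le\binom ji\delta^i\dim B$. Since
\[
\binom\ell h\delta^h\le(3\ell\delta/h)^h<2^{-h},
\]
we get $F_h^j(E)=0$ for all $j\le\ell$. The homomorphisms $V\to E$ separate the points of $V$, so $F_h^j(V)=0$ for every $B$-module $V$.

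Fix $V$ and put $x_i=\sum_{j=1}^\ell\dim\bigl(U_{y_j}(V)\cap F_i^{j-1}(V)\bigr)$. Then $x_0=\sum_j\kappa_{y_j}(V)$ and $x_h=0$. As $U_i^j(V)\subseteq U_{y_j}(V)$, Lemmas~\ref{basic}(ii) and~\ref{closure}(iii) give
\[
x_{i-1}\le\sum_j\dim U_i^j(V)+\ell(D+1)\partial V\le x_i+2|V|+\ell(D+1)\partial V.
\]
Hence $x_0/\ell\le(2h/\ell)|V|+h(D+1)\partial V$, and $2h/\ell=16\delta$.
\end{proof}

\section{Squaring the bound along a rational curve}\label{ssquare}

We want to apply Proposition~\ref{test} to modules that vary with the element $y$. The next lemma shows that, along a rational curve, such modules are built from a bounded number of constant ones. Call a $B_K$-module \emph{$p$-layered} if it has a filtration with $p$ factors, each isomorphic to $N_K$ for some $B$-module $N$.

Let $V$ be a finite dimensional $k$-space and let $Z$ be a $K$-subspace of $V_K$. Write $Z[j]$ for the $k$-space of polynomial vectors in $Z$ of degree at most $j$. We use the classical existence of a \emph{minimal basis} \cite{Fo}. This is a $K$-basis $z_1,\dots,z_r$ of $Z$, made of polynomial vectors of degrees $n_1,\dots,n_r$, such that for every $j$ the vectors $\lambda^ez_i$ with $0\le e\le j-n_i$ form a $k$-basis of $Z[j]$.

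\begin{Lemma}\label{minimal}
\begin{itemize}
\item[(i)] Let $Z$ be the kernel of a $K$-linear map $\varphi\colon V_K\to W_K$ of rank $s$, given by a polynomial matrix of degree at most $\ell$. Then the $K$-span of $Z[p-1]$ has codimension at most $\ell s/p$ in $Z$.
\item[(ii)] Let $V$ be a finite dimensional left or right $B$-module. A submodule $Z$ of $V_K$ that is generated by polynomial vectors of degree less than $p$ is $p$-layered.
\end{itemize}
\end{Lemma}

\begin{proof}
(i). The map $\varphi$ sends the polynomial vectors of degree at most $j$ into $(\im\varphi)[j+\ell]$, which has dimension at most $s(j+\ell+1)$. So for large $j$,
\[
(j+1)(r+s)\le\sum_{i=1}^r(j+1-n_i)+s(j+\ell+1).
\]
Thus $\sum_in_i\le\ell s$, and at most $\ell s/p$ of the $n_i$ are at least $p$.

(ii). The $K$-span $Z_j$ of $Z[j]$ is a submodule, with $Z_{-1}=0$ and $Z_{p-1}=Z$. The image $N$ of $Z[j]$ in $Z_j/Z_{j-1}$ is a $B$-submodule. The classes of the $z_i$ with $n_i=j$ are both a $k$-basis of $N$ and a $K$-basis of $Z_j/Z_{j-1}$. Hence $Z_j/Z_{j-1}\cong N_K$.
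\end{proof}

\begin{Prop}\label{square}
If $(\delta,D)$ is a generic bound, then so is $(2^{10}\delta^2,\ h^2\delta^{-5}D)$.
\end{Prop}

\begin{proof}
Take $y_1,\dots,y_\ell$ from Proposition~\ref{test}, and put
\[
\beta=16\delta,\qquad p=\ell/\beta^2=h/(2^{11}\delta^3),\qquad D'=h(D+1)+1.
\]
Fix a $B$-module $V$ and choose $y_0\in B$ with $\kappa_{y_0}(V)=\kappa(V)$. Let $y\in B[\lambda]$ be a polynomial of degree at most $\ell$ that takes the values $y_0,\dots,y_\ell$ at distinct points of $k$. Ranks do not increase under specialization, so $\kappa_y(N_K)\le\min_j\kappa_{y_j}(N)$ for every $B$-module $N$. By Proposition~\ref{test} and Lemma~\ref{basic},
\begin{equation}\label{layered}
\kappa_y(Z)\le\beta|Z|+pD'\,\partial V\quad\text{for every $p$-layered subquotient $Z$ of $V_K$.}
\end{equation}

Let $\varphi\colon X(V)_K\to V_K$ be multiplication by $ay$. Its rank is at most $|V|$ and at least the rank of $ay_0$ on $X(V)$. Since $k$ is infinite, the maximal rank in a linear space of matrices is unchanged by extension of scalars. So $y$ has the maximality property of Lemma~\ref{flanders} over $B_K$. It follows that
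\[
\dim\ker\varphi=\kappa(V)\quad\text{and}\quad aB_K\ker\varphi\subseteq\im\varphi.
\]

Let $U$ be the span of the polynomial vectors of degree less than $p$ in $\ker\varphi$. Let $\Phi$ be the span of those in $(\im\varphi)^\perp\subseteq V_K^*$, which is the kernel of the transpose of $\varphi$. By Lemma~\ref{minimal}(i),
\begin{equation}\label{truncate}
\dim U\ge\kappa(V)-\beta^2|V|,\qquad \dim(\Phi^\perp/\im\varphi)\le\beta^2|V|.
\end{equation}
Regarding $V_K^*$ as a right module, define submodules of $V_K$ by
\[
V'=B_KU,\qquad V''=(\Phi aB_K)^\perp=\{v\mid aB_Kv\subseteq\Phi^\perp\}.
\]
Then $V'\subseteq V''$, because $aB_KU\subseteq\im\varphi\subseteq\Phi^\perp$. By Lemma~\ref{minimal}(ii), $V'$ and $\Phi aB_K$ are $p$-layered. So is $V_K/V''$, since it is the dual of $\Phi aB_K$.

First apply \eqref{layered} to $V'$. As $tU\subseteq U_y(V')$ and $|V'|\le|V''|$, we obtain from \eqref{truncate} and Lemma~\ref{basic}(ii) that
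\begin{equation}\label{sub}
\kappa(V)\le\beta^2|V|+\beta|V''|+(pD'+1)\partial V.
\end{equation}

Next we bound $|V''|$ by applying \eqref{layered} to $V_K/V''$. Let $G=\varphi^{-1}(aV'')$. Since $aV''\subseteq\Phi^\perp$, \eqref{truncate} and \eqref{H} give
\[
\dim G\ge\dim aV''-\beta^2|V|\ge2|t^CV''|-\beta^2|V|\ge2|V''|-2C\,\partial V-\beta^2|V|.
\]
On the other hand $t(G\cap V'')\subseteq cV''$, so $\dim(G\cap V'')\le|V''|+\partial V$. The image of $G$ in $V_K/V''$ lies in $U_y(V_K/V'')$, so it has dimension at most $\beta|V|+pD'\partial V$. Comparing the lower and upper bounds for $\dim G$, we find
\begin{equation}\label{quot}
|V''|\le2\beta|V|+(pD'+2C+1)\partial V.
\end{equation}

Together, \eqref{sub} and \eqref{quot} give
\[
\kappa(V)\le3\beta^2|V|+(2pD'+2C+2)\partial V.
\]
Here $3\beta^2\le2^{10}\delta^2$. Also $D'\le3hD$ and $2C+2\le D$, so the coefficient of $\partial V$ is at most $7phD\le2^{10}\delta^2\cdot h^2\delta^{-5}D$.
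\end{proof}

With several elements in the role of $a$, the savings multiply.

\begin{Prop}\label{several}
Suppose that each of $a_1,\dots,a_{2n}\in B$, taken in place of $a$, satisfies \eqref{H} and has $(\delta,D)$ as a generic bound. If $\delta^n\dim B<1$, then there are $y_1,\dots,y_{2n}\in B$ such that
\[
t^{n(C+D+1)}\in B(c-t)+\sum_{i=1}^{2n}Ba_iy_i.
\]
\end{Prop}

\begin{proof}
Let $E=\operatorname{Hom}_k(B,k)$, with $(bv)(x)=v(xb)$, and let $Y_0=\{v\in E\mid cv=tv\}$. Suppose that a subspace $Y_{i-1}\subseteq Y_0$ has been defined. Choose $y_{2i-1}$ and $U$ by applying Lemma~\ref{flanders} to $a_{2i-1}$ and $Y_{i-1}$. By \eqref{H}, the module $W=t^CBU$ satisfies
\[
|W|\le\dim a_{2i-1}BU\le\dim Y_{i-1}.
\]
Choose $y_{2i}$ by applying Lemma~\ref{start}(ii) to $a_{2i}$ and $W$, and put
\[
Y_i=t^{C+D+1}\{v\in U\mid a_{2i}y_{2i}v=0\}.
\]
Then $\dim Y_i\le\delta\dim Y_{i-1}$, and so $Y_n=0$.

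Let $J$ be the left ideal in the statement, and let $v\in E$ vanish on $J$. Then $v$ is annihilated by $c-t$ and by all $a_iy_i$. By induction $t^{i(C+D+1)}v\in Y_i$ for all $i$. Hence $v$ vanishes on $t^{n(C+D+1)}$. As $v$ was arbitrary, this element belongs to $J$.
\end{proof}

\section{A comparison theorem}\label{scomp}

From now on $R$ is a nonzero algebra with $\GK R<\infty$, and $d$ is the integer part of $\GK R$. We first solve our problem over the Laurent series ring $R((t))$.

\begin{Prop}\label{formal}
Put $n=6(d+2)$. Let $c,a_1,\dots,a_{2n}\in R$ satisfy $\rho(a_i)\ge2^{12}\rho(c)$ for all $i$ and all rank functions $\rho$. Then there are $e\ge0$ and $z,x_i,y_i\in R[t]$ such that
\[
z(1-c)+\sum_{i=1}^{2n}x_ia_iy_i\equiv t^e\pmod{t^{e+1}}.
\]
\end{Prop}

\begin{proof}
Choose $A_1$ and $C$ so that Lemma~\ref{rees} applies to all the $a_i$. For a large integer $j$ put
\[
\theta=2^{2^j},\qquad L=\theta^6,\qquad B=\widetilde A\Big/\bigoplus_{s\ge L}A_st^s.
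\]
We apply the last two sections to $B$, with the classes of $a_it$ and $ct$ in the roles of $a$ and $c$. Condition \eqref{H} holds, and the constants $C$ and $D_0$ do not depend on $j$. For large $j$ we have $\dim B\le L\dim A_L\le L^{d+2}=\theta^n$, so we may take $h=2^jn+1$.

Put $\delta_i=2^{-10-2^i}$ and $D_{i+1}=h^2\delta_i^{-5}D_i$. Then $\delta_0=2^{-11}$ and $\delta_{i+1}=2^{10}\delta_i^2$. By Lemma~\ref{start}(i) and Proposition~\ref{square}, every pair $(\delta_i,D_i)$ is a generic bound for each of our $2n$ elements. Now
\[
\delta_j^{\,n}\dim B<1\quad\text{and}\quad D_j\le D_0(2^{25}h)^{2j}\theta^5.
\]
The logarithm of $(2^{25}h)^{2j}$ is $O(j^2)$, while $\log_2\theta=2^j$. So $e=n(C+D_j+1)$ is smaller than $L$ if $j$ is large. Lifting the relation given by Proposition~\ref{several} to $\widetilde A\subseteq R[t]$, we obtain the required congruence modulo $t^L$.
\end{proof}

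An element of $1+tR[t]$ need not be invertible over $k(t)$. However, it lowers the growth of any cyclic module by one.

\begin{Lemma}\label{drop}
Let $A$ be a finitely generated algebra over a field $K$, and let $J$ be a left ideal of $A$. Let $J'$ be a left ideal of $A\otimes_KK(t)$ that contains $J$ and an element of $1+tA[t]$. Let $f(s)$ be the dimension of $A_s$ modulo $J$, and let $f'(s)$ be the dimension over $K(t)$ of $A_s\otimes K(t)$ modulo $J'$. If $f(s)=O(s^\gamma)$, then $f'(s)=O(s^{\gamma-1})$.
\end{Lemma}

\begin{proof}
Let $g\in J'\cap(1+tA_r[t])$ and let $s\ge r$. Choose $f(s-r)$ elements $b_i\in A_{s-r}$ that are independent modulo $J$. The elements $b_ig$ lie in $J'$ and in $A_s\otimes K(t)$. They are independent modulo $J\otimes K(t)$, as one sees by putting $t=0$. Hence $f'(s)\le f(s)-f(s-r)$. Since $f$ and $f'$ are nondecreasing,
\[
sf'(s)\le\sum_{i=s+1}^{2s}\bigl(f(i)-f(i-r)\bigr)\le rf(2s).\qedhere
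\]
\end{proof}

\begin{Th}\label{comparison}
Put $m=m(d)=12\cdot2^{12}(d+1)(d+2)$. Let $c$ be a square matrix over $R$. Let $a=(a_{ij})_{1\le i,j\le m}$ be a block upper triangular matrix over $R$ such that $\rho(a_{ii})\ge\rho(c)$ for all $i$ and all rank functions $\rho$. Then there are matrices $x,y,z$ over $R$ with
\[
xay+z(1-c)=1.
\]
\end{Th}

\begin{proof}
Merge the blocks in consecutive groups of $2^{12}$. We are left with $q=2n(d+1)$ diagonal blocks, where $n=6(d+2)$, and now $\rho(a_{ii})\ge2^{12}\rho(c)$.

Adding zero rows and columns, we may assume that $c$ and all $a_{ij}$ are square of the same size $r$. A solution for the enlarged matrices gives one for the original matrices on taking the upper left corner. A rank function $\rho'$ on $M_r(R)$ induces the rank function $\rho(b)=\rho'(b\otimes e_{11})$ on $R$, and the two agree on $M_r(R)$. So we may replace $R$ by $M_r(R)$ and assume that $c,a_{ij}\in R$. We must find $y_1,\dots,y_q$ such that $1-c$ and the elements
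\[
b_i=\sum_{j\ge i}a_{ij}y_j\qquad(1\le i\le q)
\]
generate $R$ as a left ideal. It is enough to do this over $R\otimes k(t_1,\dots,t_{d+1})$. Indeed, a solution involves finitely many rational functions, and these can be evaluated at a point because $k$ is infinite.

Divide $\{1,\dots,q\}$ into $d+1$ intervals of length $2n$. For each interval $\Gamma$, Proposition~\ref{formal} gives a congruence
\begin{equation}\label{cong}
z_\Gamma(1-c)+\sum_{i\in\Gamma}x_ia_{ii}y_i'\equiv t^e\pmod{t^{e+1}}.
\end{equation}
Multiplying by powers of $t$, we may use the same $e$ for all intervals. Let $A$ be a finitely generated subalgebra containing $c$, the $a_{ij}$ and the coefficients of all these polynomials.

We treat the intervals from last to first, adjoining a new indeterminate each time. Suppose that $y_j\in A\otimes K$ has been chosen for all $j$ beyond the interval $\Gamma$, where $K$ is the field built so far. Then $b_j$ is determined for these $j$. Let $J$ be the left ideal of $A\otimes K$ generated by these $b_j$ and by $1-c$. With $t$ transcendental over $K$, put
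\[
y_j=t^{-(q+1-j)(e+1)}y_j'\qquad(j\in\Gamma).
\]
For $i\in\Gamma$ we then have
\[
t^{(q+1-i)(e+1)}b_i\in a_{ii}y_i'+t^{e+1}(A\otimes K)[t].
\]
By \eqref{cong}, the left ideal of $A\otimes K(t)$ generated by $J$ and the $b_i$, $i\in\Gamma$, contains an element of $1+t(A\otimes K)[t]$. So Lemma~\ref{drop} applies at each of the $d+1$ steps.

At the start the growth function is $O(s^\gamma)$ for some $\gamma<d+1$. At the end it is $O(s^{\gamma-d-1})$, so it tends to zero. The final left ideal is therefore the whole algebra.
\end{proof}

\begin{Cor}\label{fg}
Let $m=m(d)$, and let $Q,P,P_1,\dots,P_m$ be finitely generated projective $R$-modules.
\begin{itemize}
\item[(i)] If $\rho(Q)\le\rho(P_i)$ for all $i$ and all rank functions $\rho$, then $Q$ is isomorphic to a direct summand of $P_1\oplus\dots\oplus P_m$.
\item[(ii)] If $Q^n$ is isomorphic to a direct summand of $P^n$ for some $n\ge1$, then $Q$ is isomorphic to a direct summand of $P^m$.
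\item[(iii)] If $\rho(P)\ge1$ for all Sylvester rank functions $\rho$, then $R$ is isomorphic to a direct summand of $P^m$.
\end{itemize}
\end{Cor}

\begin{proof}
For (i), let $c$ and $a_{ii}$ be idempotent matrices defining $Q$ and $P_i$, and let $a$ be block diagonal. Theorem~\ref{comparison} gives $(cx)a(yc)=c$. Statement (ii) is a special case.

For (iii) we check that $\rho(P)\ge\rho(1)$ for every rank function. This is clear by rescaling if $\rho(1)<\infty$. By Lemma~\ref{sylvester}(i), the hypothesis forces $R/\Tr(P)=0$. So $P$ is a generator, and $\rho(1)=\infty$ implies $\rho(P)=\infty$.
\end{proof}

\section{Reconstructing projective modules of infinite rank}\label{smain}

We say that a projective module $P$ has \emph{infinite rank along an ideal $I$} if $\rho_\infty(P)=\infty$ for every rank function $\rho$ that does not vanish on $I$.

\begin{Th}\label{main}
Let $R$ be an algebra of finite Gelfand--Kirillov dimension over an infinite field, and let $I$ be the trace ideal of a countably generated projective module $T$. A countably generated projective module $P$ is $I$-big if and only if it has infinite rank along $I$.
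\end{Th}

\begin{proof}
If $P$ is $I$-big, then $P\cong P'\oplus T^{(\omega)}$ for some $P'$. So $P/P_0$ maps onto $T^{(\omega)}$ for every finitely generated submodule $P_0$. If $\rho$ does not vanish on $I$, then $\rho(T)>0$, and hence $\rho(P/P_0)=\infty$.

Conversely, suppose that $P$ has infinite rank along $I$. Let $Q$ be a countably generated projective module with $\Tr(Q)\subseteq I$.

\smallskip
\noindent\emph{Claim. For every $q\in Q$ and every finitely generated $P_0\le P$, there are $\alpha\colon Q\to P$ and $\beta\colon P\to Q$ with $\beta(P_0)=0$ and $\beta\alpha(q)=q$.}
\smallskip

A dual basis gives $\pi\colon Q\to R^r$ and $\iota\colon R^r\to Q$ with $\iota\pi(q)=q$. The matrix $c=\pi\iota$ has its entries in $I$, and $(1-c)\pi(q)=0$. Let $\Omega$ be the compact set of rank functions with $\rho(c)\ge1$. None of them vanishes on $I$.

Let $P_1\le P$ be finitely generated. By hypothesis, $\Omega$ is covered by the open sets $\{\rho\mid\rho(wu)>1\}$, where $u$ maps a free module of finite rank to $P$, and $w$ maps $P$ to such a module and vanishes on $P_1$. Any finitely many of the matrices $wu$ are submatrices of a single one. So there is one pair $(u,w)$ with $\rho(wu)>1$ for all $\rho\in\Omega$. Rescaling, we get $\rho(wu)\ge\rho(c)$ for every rank function $\rho$.

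Choose such pairs $(u_1,w_1),\dots,(u_m,w_m)$ successively, where $m=m(d)$ and $w_i$ vanishes on $P_0+\sum_{j<i}\im u_j$. Let $u$ be the row of the $u_j$ and let $w$ be the column of the $w_i$. The matrix $wu=(w_iu_j)$ is block upper triangular, so Theorem~\ref{comparison} gives $xwuy+z(1-c)=1$. The maps $\alpha=uy\pi$ and $\beta=\iota xw$ prove the Claim.

Now let $p_1,p_2,\dots$ generate $P$ and let $q_1,q_2,\dots$ generate $Q$. We construct homomorphisms $f_n\colon P\to Q$ and elements $p_n'\in P$, starting from $f_0=0$. At step $n$, apply the Claim to $q_n$ and to the submodule $P_0$ generated by $p_1,\dots,p_n,p_1',\dots,p_{n-1}'$. Put
\[
p_n'=\alpha(q_n),\qquad f_n=f_{n-1}+(1-f_{n-1}\alpha)\beta.
\]
Then $f_n$ agrees with $f_{n-1}$ on $P_0$, and $f_n(p_n')=q_n$. So the sequence $(f_n)$ is eventually constant on each element of $P$. Its limit sends $p_n'$ to $q_n$ for all $n$, and is therefore onto.
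\end{proof}

To obtain a classification, we combine the theorem with the lifting theorem of Herbera and P\v r\'\i hoda. The uniqueness argument is essentially that of \cite{fair}.

\begin{Cor}\label{bijection}
Let $R$ and $I$ be as in Theorem~\ref{main}. The assignment $P\mapsto P/PI$ gives a bijection between the isomorphism classes of countably generated projective $R$-modules of infinite rank along $I$ and those of all countably generated projective $R/I$-modules. In particular, a countably generated projective module of infinite rank along its own trace ideal is determined by that ideal.
\end{Cor}

\begin{proof}
By \cite[Theorem~3.1]{HP}, every countably generated projective $R/I$-module is isomorphic to $P/PI$ for a countably generated projective $R$-module $P$. Replacing $P$ by $P\oplus T^{(\omega)}$ proves surjectivity.

Let $P$ and $P'$ have infinite rank along $I$. By Theorem~\ref{main}, $P\cong P\oplus T^{(\omega)}$ and $P'\cong P'\oplus T^{(\omega)}$. Lift an isomorphism $P/PI\to P'/P'I$ and its inverse to $f\colon P\to P'$ and $g\colon P'\to P$. The image of $1-gf$ is a countably generated submodule of $PI$, so it lies in the image of some $\alpha\colon T^{(\omega)}\to P$. By projectivity, $1-gf=\alpha\beta$ for some $\beta$.

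Thus $(f,\beta)\colon P\to P'\oplus T^{(\omega)}$ is a split monomorphism, and it is an isomorphism modulo $I$. Its complement $X$ satisfies $X=XI$, so $X$ is a direct summand of $T^{(\omega)}$. By Eilenberg's trick $X\oplus T^{(\omega)}\cong T^{(\omega)}$. Therefore
\[
P\cong P\oplus X\oplus T^{(\omega)}\cong P'\oplus T^{(\omega)}\cong P'.\qedhere
\]
\end{proof}

\begin{Cor}\label{free}
For a countably generated projective $R$-module $P$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $P\cong R^{(\omega)}$.
\item[(ii)] $P^n\cong R^{(\omega)}$ for some $n\ge1$.
\item[(iii)] For every $r\ge1$ there is $n\ge1$ such that $R^{rn}$ is isomorphic to a direct summand of $P^n$.
\item[(iv)] $\rho(P)=\infty$ for every Sylvester rank function $\rho$.
\end{itemize}
\end{Cor}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. If (iv) holds, then $P$ has infinite rank along $R$ by Lemma~\ref{sylvester}(ii). So has $R^{(\omega)}$, and Corollary~\ref{bijection} with $I=R$ gives (i).
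\end{proof}

\begin{Cor}\label{uncountable}
Let $\aleph$ be an uncountable cardinal, and let $P$ be a projective $R$-module generated by $\aleph$ elements. Suppose that there is no proper ideal $J$ for which $P/PJ$ is generated by fewer than $\aleph$ elements. Then $P$ is free.
\end{Cor}

\begin{proof}
By Kaplansky's theorem \cite{Ka}, $P$ is a direct sum of countably generated modules. By hypothesis, if fewer than $\aleph$ summands are removed, the traces of the remaining ones still add up to $R$. Transfinite induction gives $\aleph$ disjoint finite subsums $G$, each of which is a generator. For each $G$ choose $n(G)$ such that $R$ is a direct summand of $G^{n(G)}$. Then $\rho(G)\ge1/n(G)$ for every Sylvester rank function $\rho$.

After discarding countably many of the $G$, we can divide the others into $\aleph$ countably infinite families on each of which $n(G)$ is constant. The direct sum of each family is free by Corollary~\ref{free}. So $R^{(\aleph)}$ is a direct summand of $P$. Since $P$ is also a direct summand of $R^{(\aleph)}$, Eilenberg's trick gives $P\cong R^{(\aleph)}$.
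\end{proof}

We finish with three standard examples that explain the form of the hypotheses.

\begin{Ex}
In Corollary~\ref{free}, rank functions cannot be replaced by ideals. The algebra $R=\varinjlim M_{2^n}(k)$ is simple and has $\GK R=0$. The normalized matrix rank defines a Sylvester rank function $\rho$ on it. Choose idempotents $e_n$ with $\rho(e_n)=2^{-n}$, and let $P=\bigoplus_{n\ge1}e_nR$. Then $P$ is not finitely generated modulo any proper ideal, but $\rho(P)=1$, so $P$ is not free. This is a variant of the last example of \cite[\S5]{HP}.
\end{Ex}

\begin{Ex}
Theorem~\ref{main} needs rank functions with $\rho(1)=\infty$. Let $I$ consist of the countably infinite matrices over $k$ with finitely many nonzero entries, and let $R=k+I$. Then $\GK R=0$ and $I=\Tr(e_{11}R)$. The idempotents $e_{ii}$ are orthogonal and pairwise equivalent, so every Sylvester rank function vanishes on $I$. Thus a condition on only the Sylvester rank functions that do not vanish on $I$ would be empty.
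\end{Ex}

\begin{Ex}
Some bound on the dimension is needed, even for commutative algebras. Let $S=\mathbb C[x,y,z]/(x^2+y^2+z^2-1)$, and let $L$ be the projective module of rank one that restricts to the Hopf bundle on the real sphere. Let $L_i$ be the module over $R_n=S^{\otimes n}$ induced from $L$ on the $i$-th factor. By Serre's splitting theorem, $L^{\oplus r}$ has a free summand of rank $r-2$ for every $r>2$. Hence $\rho(L_i)\ge\rho(1)$ for every rank function $\rho$.

The top Chern class of $L_1\oplus\dots\oplus L_n$ on the product of $n$ spheres is nonzero, so this module has no nonzero free summand. As $\GK R_n=2n$, the number $m$ in Corollary~\ref{fg}(i) must grow at least linearly with $d$. Over $\varinjlim R_n$, the module $\bigoplus_{i\ge1}L_i$ satisfies condition (iv) of Corollary~\ref{free} and has no nonzero free summand.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{AHP} R. \'Alvarez, D. Herbera and P. P\v r\'\i hoda, \emph{Relatively big projective modules and their applications to direct sum decompositions}, arXiv:2504.16568.

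\bibitem{AB} A. Austad and C. B\"onicke, \emph{Growth conditions for \'etale groupoids: amenability and comparison}, arXiv:2605.16013.

\bibitem{Bass} H. Bass, \emph{Big projective modules are free}, Illinois J. Math. \textbf{7} (1963), 24--31.

\bibitem{CLQ} T. Coquand, H. Lombardi and C. Quitt\'e, \emph{Generating non-Noetherian modules constructively}, Manuscripta Math. \textbf{115} (2004), 513--520.

\bibitem{DD} J. Dixmier and A. Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France \textbf{91} (1963), 227--284.

\bibitem{Fl} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Fo} G. D. Forney, \emph{Minimal bases of rational vector spaces, with applications to multivariable linear systems}, SIAM J. Control \textbf{13} (1975), 493--520.

\bibitem{Fu} S. Fujishige, \emph{Submodular functions and optimization}, 2nd ed., Elsevier, 2005.

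\bibitem{He} R. Heitmann, \emph{Generating non-Noetherian modules efficiently}, Michigan Math. J. \textbf{31} (1984), 167--180.

\bibitem{HP} D. Herbera and P. P\v r\'\i hoda, \emph{Reconstructing projective modules from its trace ideal}, J. Algebra \textbf{416} (2014), 25--57; arXiv:1309.5021.

\bibitem{Hi} Y. Hinohara, \emph{Projective modules over weakly noetherian rings}, J. Math. Soc. Japan \textbf{15} (1963), 75--88.

\bibitem{Ka} I. Kaplansky, \emph{Projective modules}, Ann. of Math. \textbf{68} (1958), 372--377.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem{Ma} P. Malcolmson, \emph{Determining homomorphisms to skew fields}, J. Algebra \textbf{64} (1980), 399--413.

\bibitem{Na} P. Naryshkin, \emph{Polynomial growth, comparison, and the small boundary property}, arXiv:2108.04670.

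\bibitem{fair} P. P\v r\'\i hoda, \emph{Fair-sized projective modules}, Rend. Semin. Mat. Univ. Padova \textbf{123} (2010), 141--167.

\bibitem{Ro} L. Robert, \emph{Nuclear dimension and $n$-comparison}, M\"unster J. Math. \textbf{4} (2011), 65--71.

\bibitem{Sch} A. H. Schofield, \emph{Representations of rings over skew fields}, Cambridge Univ. Press, 1985.

\bibitem{St} J. T. Stafford, \emph{Generating modules efficiently: algebraic $K$-theory for noncommutative Noetherian rings}, J. Algebra \textbf{69} (1981), 312--346.

\bibitem{Wh} J. M. Whitehead, \emph{Projective modules and their trace ideals}, Comm. Algebra \textbf{8} (1980), 1873--1901.

\end{thebibliography}

\end{document}
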